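\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A spectral approach to MALA Optimal Scaling for general targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the optimal scaling of the Metropolis-Adjusted Langevin Algorithm (MALA) for high-dimensional targets which have a log-density with bounded Hessian and satisfy a Poincar\'e inequality. No independence, convexity or third derivatives are assumed. The log-acceptance ratio is asymptotically Gaussian, and its variance is given by an explicit formula built from the spectral measure of the score under the Langevin Dirichlet form. The formula locates the critical step size of each target, which lies between $d^{-1/2}$ and $d^{-1/3}$. We prove a diffusion limit at this step size and classify all the efficiency curves that can arise. The optimal acceptance rate always lies between $0.182\ldots$ and $0.574\ldots$, and every value from $0.234$ to $0.574$ occurs. Tuning the acceptance rate to $1/3$ is at least $83\%$ efficient for every target. We also prove a warm-start mixing bound governed by the critical step size. For well-conditioned targets it is $d^{1/3+\varepsilon}$ whenever the third derivative of the log-density has mean square $O(d)$.
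\end{abstract}

\noindent
\emph{2020 Mathematics Subject Classification:} 60F05; 60J22, 60J46, 65C05.\\
\emph{Key words and phrases:}
\textsc{Dirichlet form; Markov chain Monte Carlo (MCMC); Metropolis-Adjusted Langevin Algorithm (MALA); mixing time; optimal scaling; spectral measure; weak convergence.}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) algorithm has to be tuned before it is useful, and in high dimension a poor step size can stop it from moving at all. Among algorithms which use gradients, the basic one is the Metropolis-Adjusted Langevin Algorithm (MALA) \cite{RT96}. To sample from $\pi(\dd x)=e^{-U(x)}\dd x$ on $\Reals^d$, it proposes the Euler step
\[
y=x-h\nabla U(x)+\sqrt{2h}\,W,\qquad W\sim\N(0,I_d),
\]
of the Langevin diffusion, and accepts or rejects this step by the Metropolis--Hastings rule. In practice $h$ is adjusted until about $57\%$ of proposals are accepted. This paper identifies the targets for which that advice is correct, and finds what replaces it for the others.

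\subsection{Optimal Scaling for MALA}

Optimal Scaling began with the analysis of random walk samplers by Roberts, Gelman and Gilks \cite{RGG97}. Roberts and Rosenthal \cite{RR98} treated MALA for independent and identically distributed (\emph{i.i.d.}) targets with eight derivatives. They showed that for $h=\ell d^{-1/3}$ each coordinate converges to a Langevin diffusion, whose speed is greatest at acceptance rate $0.574$. The same conclusion holds for certain mean-field models \cite{BPS04}, and for suitable changes of measure from product or Gaussian laws \cite{BRS09,PST12}. A recent unified treatment of product targets is \cite{DSZ26}. All these proofs use an underlying product structure. For the random walk sampler, Yang, Roberts and Rosenthal \cite{YRR20} removed that structure, at the price of sparsity conditions and bounds on third derivatives.

Zanella, B\'edard and Kendall \cite{ZBK17} brought Dirichlet forms into the subject. For the random walk sampler on \emph{i.i.d.}\ targets they proved weak convergence of the whole process, assuming only a Lipschitz score and finite Fisher information. They proposed MALA and dependent targets as the next problems.

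For MALA the classical answer is false in such generality. Vogrinc and Kendall \cite{VK21} constructed twice differentiable \emph{i.i.d.}\ targets with other scaling exponents and other optimal acceptance rates. They left open the diffusion limit for these targets, and asked which analytical features of a target produce anomalous scaling. Chewi et al.\ \cite{CLA21} showed that $d^{-1/2}$ is the correct step size in the worst case over smooth strongly log-concave targets; see also \cite{WSC22}. When the Hessian is Lipschitz in Frobenius norm, Chen, Gatmiry and Jiang \cite{CGJ} proved a warm-start mixing bound of order $d^{3/7}$, and pointed to the problem of extending the exponent $1/3$ beyond products.

\subsection{Contribution of this paper}

We show that the behaviour of MALA is governed by the spectral measure $\nu$ of the score $\nabla U$ with respect to the Langevin Dirichlet form. The log-acceptance ratio is asymptotically $\N(-\sigma^2/2,\sigma^2)$, where
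\begin{equation}\label{eq:sigma}
\sigma^2(h)=\int\frac{\psi(h\lambda)}{\lambda}\,\nu(\dd\lambda)-\frac{h^3}{3}\,\pi\big(\tr (P_h\nabla^2U)^3\big),
\qquad
\psi(z)=2+z-(2+3z+2z^2)e^{-z},
\end{equation}
and $P_h$ is the Langevin semigroup. The function $\psi$ is cubic at $0$ and linear at infinity. The rule $0.574$ describes the case in which the integral is carried by frequencies $\lambda\ll1/h$. Anomalous efficiency curves are produced by frequencies of order $1/h$ and above.

From \eqref{eq:sigma} we derive a diffusion limit, a classification of the possible efficiency curves, universal bounds on the optimal acceptance rate, and a mixing bound adapted to the target.

Without independence or third derivatives, the log-acceptance ratio cannot be expanded into a sum of small terms. We write it instead as a stochastic integral, and use time reversal to express the integrand through the Langevin semigroup. Comparison of MALA with the exact diffusion also underlies \cite{CLA21}. There the two transition laws are compared in total variation, which confines the argument to $h\lesssim d^{-1/2}$. Our comparison remains accurate for larger $h$, where the two laws can be asymptotically singular.

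\subsection{Organization of the paper}

Section \ref{sec:overview} gives the setting and states the results. Section \ref{sec:clt} proves the central limit theorem, and Section \ref{sec:weak} the diffusion limit. Section \ref{sec:optimal} deals with optimal acceptance rates and Section \ref{sec:mixing} with mixing. Section \ref{sec:discussion} discusses limitations and open questions. Appendix \ref{app} constructs targets with a prescribed efficiency curve.

\section{Overview and main results}\label{sec:overview}

For each $d$, let $\pi(\dd x)=e^{-U(x)}\dd x$ be a probability measure on $\Reals^d$ with $U\in C^2$. Write $g=\nabla U$ and $H=\nabla^2U$. Targets of different dimensions need not be related. Limits are taken as $d\to\infty$, and dependence on $d$ is suppressed. We assume the following throughout.
\begin{itemize}
\item[(A1)] $\|H(x)\|_{\rm op}\le1$ for all $x$.
\item[(A2)] $\Var_\pi f\le\kappa\,\pi(|\nabla f|^2)$ for all smooth $f$, where $\kappa=o(d^{1/3}/\log d)$.
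\item[(A3)] The Fisher information $\I=\pi(|g|^2)$ satisfies $\I\ge c_0d$ for a fixed $c_0>0$.
\end{itemize}
Any finite bound on the Hessian reduces to (A1) by rescaling space, and $\kappa$ then plays the role of a condition number. By (A2), $\pi$ has exponential tails, which justifies all the integrations by parts below. In particular $\I=\pi(\Delta U)\le d$, and $d=\pi\big((x-\pi(x))\cdot g\big)\le\sqrt{\kappa d\,\I}$. Hence $\kappa\ge d/\I\ge1$, and \emph{both (A2) and (A3) hold whenever $\kappa$ is bounded}.

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, so that it is the Frobenius norm for matrices. The $L^p$ norm of $|F|$ is $\|F\|_p$, and $\|F\|=\|F\|_2$. The inner product of $L^2(\pi)$, summed over components, is $\langle\cdot,\cdot\rangle$. For a vector field $f$, $\nabla f$ is its Jacobian matrix. Constants $c,C$ depend only on $c_0$ and on their subscripts, and $d$ is always large enough that $\kappa\le d$. The notation $F=\OO(r)$ means that $\|F\|_p\le C_pr$ for every $p\in[2,\infty)$. The standard normal distribution function is $\Phi$.

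\subsection{The Metropolis-Adjusted Langevin Algorithm}

Let $(X_t)_{t\in\Reals}$ be the stationary Langevin diffusion, $\dd X_t=-g(X_t)\dd t+\sqrt2\,\dd B_t$, with $B_0=0$. For a step size $h\in(0,1]$ we construct the first proposal from the same Brownian motion:
\[
Y_t=X_0-t\,g(X_0)+\sqrt2B_t,\qquad Y=Y_h .
\]
Let $Q$ be the transition kernel from $X_0$ to $Y$. A proposal $y$ from $x$ is accepted with probability $1\wedge e^{R(x,y)}$, where
\begin{equation}\label{eq:R}
R(x,y)=U(x)-U(y)+\tfrac12(y-x)\cdot\big(g(x)+g(y)\big)+\tfrac h4\big(|g(x)|^2-|g(y)|^2\big).
\end{equation}
Put $R=R(X_0,Y)$, $a(x)=\E[1\wedge e^R\mid X_0=x]$ and $\bar a=\pi(a)$. The MALA kernel is $\Pi$, and $(Z_k)_{k\ge0}$ is the MALA chain started from $\pi$. We shall often use the standard symmetry of Metropolis--Hastings ratios (compare \cite[Section 3]{VK21}):
\begin{equation}\label{eq:sym}
R(y,x)=-R(x,y),\qquad \E\big[e^RF(X_0,Y)\big]=\E\big[F(Y,X_0)\big].
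\end{equation}

\subsection{The Langevin Dirichlet form}\label{sec:form}

The diffusion $X$ has Dirichlet form $\|\nabla f\|^2$. The associated non-negative self-adjoint operator is $A=-\Delta+g\cdot\nabla$, and $P_t=e^{-tA}$. These operators act on vectors and matrices entry by entry. The \emph{spectral measure of the score} is the measure $\nu$ on $(0,\infty)$ defined by
\[
\int F(\lambda)\,\nu(\dd\lambda)=\langle g,F(A)g\rangle .
\]
It has total mass $\I$, and $\int\lambda\,\nu(\dd\lambda)=\|H\|^2\le d$. Define $\sigma^2(h)$ by \eqref{eq:sigma}, and denote its first term by
\[
s^2=s^2(h)=\int\frac{\psi(h\lambda)}{\lambda}\,\nu(\dd\lambda).
\]
Since $\psi'(z)=e^{-z}(e^z-1-z+2z^2)>0$, there is a unique \emph{critical step size} $h_*$ with $s(h_*)=1$. Note that $\psi(z)\asymp\min(z^3,z)$, and that $\psi(z)\sim\frac56z^3$ at $0$.

We use the following standard facts. For (D1), (D4) and (D6) see \cite{BGL14}.
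\begin{itemize}
\item[(D1)] $\nabla P_tf(x)=\E[\nabla f(X_t)J_t\mid X_0=x]$, where the Jacobian $J_t$ of the flow satisfies $\|J_t-I\|_{\rm op}\le e^t-1$. Thus $\Lip(P_tf)\le e^t\Lip(f)$. For scalar $f$ and $t\le1$, also $\Lip(P_tf)\le C\|f\|_\infty/\sqrt t$.
\item[(D2)] $f(X_t)=P_tf(X_0)+\sqrt2\int_0^t\nabla P_{t-r}f(X_r)\,\dd B_r$. The Burkholder--Davis--Gundy (BDG) inequalities hold for such vector-valued integrals with constants independent of $d$.
\item[(D3)] For fixed $t$, the reversed process $\hat X_r=X_{t-r}$ solves the Langevin equation driven by a Brownian motion $\hat B$ independent of $X_t$. Subtracting the two It\^o formulae gives the decomposition of Lyons and Zheng \cite{LZ88}. By BDG it implies $\|P_tf-f\|_p\le\|f(X_t)-f(X_0)\|_p\le C_p\sqrt t\,\|\nabla f\|_p$ for $p\ge2$.
\item[(D4)] Bochner's identity: $\|Af\|^2=\|\nabla^2f\|^2+\pi(\nabla f\cdot H\nabla f)$ for scalar $f$ in the domain of $A$.
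\item[(D5)] $\|AP_tf\|_p\le C_p\|f\|_p/t$ for $1<p<\infty$ and $t>0$, as for any symmetric Markov semigroup \cite[Chapter III]{Ste70}. By the Marcinkiewicz--Zygmund theorem the same holds for vector-valued $f$.
\item[(D6)] $\|f-\pi(f)\|_p\le C_p\sqrt\kappa\,\Lip(f)$ for scalar $f$. On Wiener space the same holds with $\kappa=1$, for Lipschitz constants taken along Cameron--Martin directions.
\item[(D7)] Meyer's inequality \cite[Section 1.5]{Nua06}: if $\zeta\sim\N(0,I_d)$ and $E$ is a matrix field, then $\|E(\zeta)\zeta-\dv E(\zeta)\|_p\le C_p(\|E(\zeta)\|_p+\|\nabla E(\zeta)\|_p)$ for $1<p<\infty$. Here $(\dv E)_i=\sum_j\partial_jE_{ij}$.
\end{itemize}

\subsection{Results of the paper}

The key result is a central limit theorem for the log-acceptance ratio.

\begin{thm}\label{thm:clt}
We have $c\,d^{-1/2}\le h_*\le C\,d^{-1/3}$, and $c\,s^2(h)\le\sigma^2(h)\le C\,s^2(h)$ for $h\le c$. For every sequence of step sizes $h\to0$,
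\[
\bar a-2\Phi\big(-\sigma(h)/2\big)\;\longrightarrow\;0 .
\]
If moreover $\sigma(h)\to\sigma_\infty<\infty$, then $R$ converges in distribution to $\N(-\sigma_\infty^2/2,\sigma_\infty^2)$.
\end{thm}

General targets have no limit as $d\to\infty$, so we express the diffusion limit as a coupling. Superscripts denote coordinates.

\begin{thm}\label{thm:diffusion}
Suppose that $h\to0$ and $\sigma(h)\to\sigma_\infty\in(0,\infty)$, and put $a_\infty=2\Phi(-\sigma_\infty/2)$. Then $Z$ and $X$ can be coupled so that, for every $T>0$,
\[
\frac1d\sum_{i=1}^d\E\Big[\sup_{0\le t\le T}\big|Z^i_{\lfloor t/h\rfloor}-X^i_{a_\infty t}\big|^2\Big]\;\longrightarrow\;0 .
\]
\end{thm}

\begin{rem}
Suppose that $\pi$ is invariant under a transitive group of coordinate permutations, as for exchangeable targets or translation-invariant fields on a torus. Applying a uniformly random element of the group to both processes makes all the summands equal. The conclusion then holds for each coordinate. For \emph{i.i.d.}\ targets with a fixed marginal this gives weak convergence in $\Reals^\infty$ to independent Langevin diffusions, which is the form of limit obtained for the random walk sampler in \cite{ZBK17}. The MALA counterexamples of \cite{VK21} are included, since the second derivative of their potential is continuous and tends to $1$ at infinity.
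\end{rem}

Now take $h=\ell h_*$, and suppose that $\sigma^2(\ell h_*)\to\Sigma(\ell)$. On the time scale $1/h_*$, the chain follows the Langevin diffusion run at speed
\[
S(\ell)=2\ell\,\Phi\big(-\sqrt{\Sigma(\ell)}/2\big).
\]
As in \cite{RGG97,RR98}, an \emph{optimal acceptance rate} is the limiting acceptance rate at a maximiser of $S$. When $\Sigma(\ell)$ is proportional to $\ell^\beta$ it equals
\[
\alpha(\beta)=2\Phi(-w),\qquad\text{where $w>0$ solves }\ \beta\,w\,\Phi'(w)=2\Phi(-w).
\]
The function $\alpha$ is increasing. Put $\beta_*=\inf_{z>0}z\psi'(z)/\psi(z)$. Numerically,
\[
\beta_*\approx0.8345,\qquad\alpha(\beta_*)\approx0.1825,\qquad\alpha(1)\approx0.234,\qquad\alpha(3)\approx0.574 .
\]

\begin{thm}\label{thm:optimal}
\begin{enumerate}
\item[(i)] Every sequence of dimensions has a subsequence along which, for all $\ell>0$,
\begin{equation}\label{eq:Sigma}
\sigma^2(\ell h_*)\;\longrightarrow\;\Sigma(\ell)=\int_{[0,\infty]}\frac{\psi(\ell z)}{\psi(z)}\,\rho(\dd z).
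\end{equation}
Here $\rho$ is a finite non-zero positive measure, and the integrand is read as $\ell^3$ at $z=0$ and as $\ell$ at $z=\infty$.
\item[(ii)] For every such limit, every optimal acceptance rate lies in $[\alpha(\beta_*),\alpha(3)]$.
\item[(iii)] For every such limit, the value $\ell_0$ with acceptance rate $1/3$ satisfies $S(\ell_0)\ge0.83\max_\ell S(\ell)$.
\item[(iv)] Every probability measure $\rho$ on $[0,\infty]$ arises in \eqref{eq:Sigma}, for strongly log-concave targets whose condition number tends to $1$. In particular every number in $[\alpha(1),\alpha(3)]$ is the optimal acceptance rate for some such targets.
\end{enumerate}
\end{thm}

Thus $0.574$ is the largest optimal acceptance rate that can occur. It is not a robust choice: when $\Sigma(\ell)=\ell$ it achieves only about $55\%$ of the best speed. It is nevertheless exactly right under a mean-square smoothness condition, whatever the dependence between coordinates. Write $D_k=\|\nabla^kU\|^2$.

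\begin{cor}\label{cor:classical}
Suppose that $U\in C^3$ and $D_3<\infty$. Then $h_*\ge(D_3+d)^{-1/3}$. Suppose in addition either that $U\in C^4$ with $D_4=o\big((D_3+d)^{4/3}\big)$, or that the target is i.i.d.\ with a fixed marginal. Then $h_*\asymp(D_3+d)^{-1/3}$,
\[
\sigma^2(\ell h_*)=\tfrac16(\ell h_*)^3\big(5D_3+3\,\pi(\tr H^3)\big)+o(1),
\]
and the optimal acceptance rate is $\alpha(3)\approx0.574$.
\end{cor}

For \emph{i.i.d.}\ targets this is the variance found in \cite{RR98}. For a target with dense dependence, take
\[
U(x)=\tfrac12|x|^2+\sum_{j=1}^nl_j(b_j\cdot x),\qquad n=O(d).
\]
Suppose that the $l_j$ are convex with uniformly bounded derivatives of orders two to four, and that the Gram matrix $(b_j\cdot b_k)$ has bounded operator norm. Its Hadamard powers then also have bounded operator norm, so $D_3+D_4=O(d)$. After rescaling, Corollary \ref{cor:classical} therefore covers Bayesian logistic regression with any design of bounded operator norm and sample size proportional to dimension.

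The last result concerns convergence to equilibrium.

\begin{thm}\label{thm:mixing}
Fix $\varepsilon\in(0,1)$ and let $h=h_*d^{-\varepsilon}$. Let $\pi_n$ be the law after $n$ steps of the lazy chain $\frac12(I+\Pi)$, started from $\pi_0\le M\pi$. Then
\[
\chi^2(\pi_n\,|\,\pi)\le M\exp\Big(-\frac{nh}{70\kappa}\Big)+M^2\delta_d ,
\]
where $\delta_d$ does not depend on $n$, $M$ or $\pi_0$, and decays faster than every power of $d$.
\end{thm}

So if the warmness $M$ and the inverse accuracy are polynomial in $d$, then $O(\kappa\,d^\varepsilon(D_3+d)^{1/3}\log d)$ steps suffice. The hypothesis of \cite{CGJ} implies $|\nabla^3U|^2\le Cd$ pointwise. In this range of parameters, and under (A2) and (A3), we therefore improve their exponent $3/7$ to $1/3+\varepsilon$.

\section{Convergence of the acceptance function}\label{sec:clt}

We prove Theorem \ref{thm:clt} in three steps, after some preliminary estimates. We write $R$ as a stochastic integral, compute its quadratic variation, and identify the centring. Errors will be measured in terms of
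\[
\eta=h^{3/2}\sqrt d .
\]
By (D6), $g=\OO(\sqrt d)$. Since $Y_t-X_t=\int_0^t(g(X_r)-g(X_0))\dd r$, for $t\le1$ we have
\begin{equation}\label{eq:disp}
X_t-X_0=\OO(\sqrt{td}),\qquad Y_t-X_0=\OO(\sqrt{td}),\qquad Y_t-X_t=\OO(t^{3/2}\sqrt d).
\end{equation}

\subsection{Preliminary estimates}

\begin{lem}\label{lem:score}
Let $0<u\le h\le1$ and $0<\epsilon\le1$.
\begin{enumerate}
\item[(a)] $c\,\eta^2\le s^2\le C\,h^2d$.
\item[(b)] $\|uAP_ug\|\le\|g-P_ug\|\le Cs/\sqrt h$.
\item[(c)] $g-P_ug=\OO(s/\sqrt h+\sqrt\kappa)$ and $uAP_ug=\OO\big((s/\sqrt h+\sqrt\kappa)\log d\big)$.
\item[(d)] $uAP_ug$ lies within $L^2$ distance $C\epsilon s/\sqrt h$ of a $(C/\epsilon)$-Lipschitz vector field.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=\|g-P_hg\|$. We have
\begin{equation}\label{eq:sequiv}
s^2\asymp h\int\min(1,h\lambda)^2\,\nu(\dd\lambda)\asymp hD^2 .
\end{equation}
This gives (b) and the upper bound in (a). For the lower bound we need $D\ge ch\sqrt d$, which follows from (A3) if $D\ge\sqrt\I/2$. Otherwise $\pi(\tr\nabla P_hg)=\langle g,P_hg\rangle\ge\I/2$, so
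\[
\I^2/4\le d\,\|\nabla P_hg\|^2=d\,\langle P_hg,AP_hg\rangle\le d\sqrt\I\,D/h,
\]
and again (A3) applies.

The first part of (c) follows from (b) and (D6), because $g-P_ug$ is $C$-Lipschitz. For the second part take $k=\lceil\log_2d\rceil$ and write
\[
AP_u=\sum_{j<k}AP_{2^ju}(1-P_{2^ju})+AP_{2^ku}.
\]
Now use (D5) and $\|(1-P_{2^ju})g\|_p\le2^j\|(1-P_u)g\|_p$.

For (d) use the field $(P_u-P_{(1+\epsilon)u})g/\epsilon$. With $z=u\lambda$, the spectral multiplier of the error is at most $\epsilon z^2e^{-z}$, so \eqref{eq:sequiv} applies.
\end{proof}

Part (a) gives the bounds on $h_*$ in Theorem \ref{thm:clt}. The inequality $\eta\le Cs$ will be used without comment.

Gaussian smoothing will stand in for the missing third derivative of $U$. Define
\[
H_u(w)=\E H(w+\sqrt{2u}\,W),\qquad V_u(x)=H_u(x-ug(x)),\qquad
\M_uf(x)=\frac{\E[f(X_u)B_u^\top\mid X_0=x]}{\sqrt2\,u}.
\]

\begin{lem}\label{lem:smooth}
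Let $0<u\le1$, and let $f$ be a Lipschitz $C^1$ vector field.
\begin{enumerate}
\item[(a)] $|H_u(w)-H_u(w')|\le|w-w'|/\sqrt{2u}$. For any matrix $G$, the vector with entries $\sum_{j,k}\partial_k(H_u)_{ij}G_{kj}$ has norm at most $|G|/\sqrt{2u}$.
\item[(b)] $\|\M_uf-\nabla P_uf\|_q\le C_q\sqrt u\,\|f(X_u)-P_uf(X_0)\|_q$ for $1<q<\infty$.
\item[(c)] $V_u-\nabla P_ug=\OO(u\sqrt d)$.
\item[(d)] If $\Lip(f)\le3$, then $\|\nabla P_uf-P_u\nabla f\|\le Cu\sqrt d$ and $\|\nabla(\nabla P_uf-P_u\nabla f)\|\le C\sqrt{ud}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Gaussian integration by parts gives $H_u(w)=\E[g(w+\sqrt{2u}W)W^\top]/\sqrt{2u}$. The first claim follows from Bessel's inequality $|\E[FW^\top]|^2\le\E|F|^2$. The tensor $\nabla H_u$ is symmetric in its three indices, so the second claim is the adjoint of the first.

(b) Condition on $X_0$. By (D2), $\M_uf=u^{-1}\int_0^u\E[\nabla P_{u-r}f(X_r)]\dd r$. By (D1), $\nabla P_uf=\E[\nabla P_{u-r}f(X_r)J_r]$ for each $r\le u$. Hence
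\[
|\M_uf-\nabla P_uf|\le C\sqrt u\;\E\Big[\Big(\int_0^u|\nabla P_{u-r}f(X_r)|^2\dd r\Big)^{1/2}\,\Big|\,X_0\Big].
\]
Now apply Jensen's inequality and BDG.

(c) We have $V_u(x)=\E[g(Y_u)B_u^\top\mid X_0=x]/(\sqrt2u)$. Bessel's inequality and \eqref{eq:disp} give $V_u-\M_ug=\OO(u\sqrt d)$. Part (b) and \eqref{eq:disp} give the same bound for $\M_ug-\nabla P_ug$.

(d) Let $J_{r,u}$ be the Jacobian of the flow from time $r$ to time $u$. Then $J_u=I-\int_0^uJ_{r,u}H(X_r)\dd r$. So (D1) and the Markov property give
\[
\nabla P_uf-P_u\nabla f=-\int_0^uP_r\big((\nabla P_{u-r}f)H\big)\dd r .
\]
Both bounds follow, since $|(\nabla P_{u-r}f)H|\le C\sqrt d$ and $\|\nabla P_rF\|\le\|F\|/\sqrt r$.
\end{proof}

The proposal moves a distance of order $\sqrt{hd}$. The next lemma shows that it changes any given Lipschitz function by much less.

\begin{lem}\label{lem:slow}
If $f:\Reals^d\to\Reals$ is $1$-Lipschitz, then $f(Y)-f(X_0)=\OO\big(\sqrt h\,(1+s+\sqrt{\kappa h})\big)$.
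\end{lem}

\begin{proof}
We may take $f$ smooth. Put $v_t=\nabla P_{h-t}f$, so that $|v_t|\le3$. It\^o's formula for $P_{h-t}f(Y_t)$ gives
\begin{equation}\label{eq:duhamel}
f(Y)=P_hf(X_0)+\sqrt2\int_0^hv_t(Y_t)\cdot\dd B_t+\int_0^h\Big(v_t(Y_t)\cdot(g-P_tg)(Y_t)+F_t(X_0,Y_t)\Big)\dd t,
\end{equation}
where $F_t(x,y)=v_t(y)\cdot(P_tg(y)-g(x))$. The stochastic integral is $\OO(\sqrt h)$, and so is $P_hf-f$ by (D3). By Lemma \ref{lem:score}(c) and \eqref{eq:disp}, $(g-P_tg)(Y_t)=\OO(s/\sqrt h+\sqrt\kappa)$.

It remains to bound $F_t$. By (D2) for the reversed process, $F_t(X_0,X_t)$ is a stochastic integral with quadratic variation at most $Ch$. Thus $\Prob(|F_t(X_0,X_t)|>r)\le2e^{-2cr^2/h}$. By Girsanov's theorem, the log-likelihood ratio of the law of $(Y_q)_{q\le t}$ to that of $(X_q)_{q\le t}$, evaluated along $(Y_q)$, is
\[
\Lambda=\frac1{\sqrt2}\int_0^t\big(g(Y_q)-g(X_0)\big)\cdot\dd B_q+\frac14\int_0^t|g(Y_q)-g(X_0)|^2\dd q=\OO(1+h^2d).
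\]
Therefore $\Prob(|F_t(X_0,Y_t)|>r)\le\Prob(\Lambda>cr^2/h)+2e^{-cr^2/h}$. It follows that $F_t(X_0,Y_t)=\OO(\sqrt h+\eta)$. Substitute these bounds into \eqref{eq:duhamel}.
\end{proof}

\subsection{The log-acceptance ratio as a stochastic integral}

Let $\E_t$ denote conditional expectation given $(X_r)_{r\le t}$. For $0\le r\le t\le h$ put
\begin{gather*}
w_t=X_0-hg(X_0)+\sqrt2B_t,\\
\xi_{r,t}=\sqrt2(B_t-B_r)-2(t-r)g(X_0),\qquad
\hat\xi_{r,t}=\sqrt2(B_t-B_r)-2\int_r^tg(X_q)\dd q .
\end{gather*}
Then $\E_tH(Y)=H_{h-t}(w_t)$. If time is reversed at $t$ as in (D3), then $\hat\xi_{r,t}=-\sqrt2\hat B_{t-r}$. In particular $\hat\xi_{r,t}$ is independent of $X_t$.

\begin{lem}\label{lem:swap}
Let $0\le r<t<h$, and put $\tau=t-r$ and $u=h-t$. Then
\[
H_u(w_t)\,\xi_{r,t}=\nabla P_ug(X_t)\,\hat\xi_{r,t}+\OO\big(\eta\,(1+\sqrt{\tau/u})\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:disp}, $\xi_{r,t}-\hat\xi_{r,t}=\OO(\eta)$. By independence and Lemma \ref{lem:smooth}(c), $(V_u-\nabla P_ug)(X_t)\hat\xi_{r,t}=\OO(\eta)$. So it suffices to bound $E\hat\xi_{r,t}$, where
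\[
E=H_u(w_t)-V_u(X_t)=H_u(\hat w+e)-H_u(\hat w),
\]
with $\hat w=X_t-ug(X_t)$ and
\[
e=\int_0^tg(X_q)\dd q+ug(X_t)-hg(X_0)=\OO(\eta).
\]
Reverse time at $t$, and let $\zeta=\hat B_\tau/\sqrt\tau$, so that $\hat\xi_{r,t}=-\sqrt{2\tau}\,\zeta$. Condition on $X_t$ and on the process $\hat B_q-(q\wedge\tau)\zeta/\sqrt\tau$. These are jointly independent of $\zeta$. Then $\hat w$ is fixed, and each $X_q$ with $0\le q\le t$ is a $C^1$ function of $\zeta$. Gr\"onwall's inequality gives $\|\nabla_\zeta X_q\|_{\rm op}\le C\sqrt\tau$, whence $|\nabla_\zeta e|\le Ch\sqrt{\tau d}\le C\eta$. By Lemma \ref{lem:smooth}(a),
\[
|E|\le\frac{|e|}{\sqrt{2u}},\qquad|\nabla_\zeta E|\le\frac{|\nabla_\zeta e|}{\sqrt{2u}},\qquad|\dv_\zeta E|\le\frac{|\nabla_\zeta e|}{\sqrt{2u}} .
\]
Meyer's inequality (D7) now gives $E\zeta=\OO(\eta/\sqrt u)$, as required.
\end{proof}

Put $\mu(x)=\E[R\mid X_0=x]$ and $\varphi(z)=1-(1+z)e^{-z}$. For $0\le t<h$, always with $u=h-t$, define
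\begin{equation}\label{eq:Theta}
\Theta_t=g(X_0)-(1+2uA)P_ug(X_t)+\nabla P_ug(X_t)\,\hat\xi_{0,t}.
\end{equation}

\begin{prop}\label{prop:integral}
We have $R=\mu(X_0)+2^{-1/2}\int_0^h\theta_t\cdot\dd B_t$, where $\theta$ is adapted, $\theta_t=\OO(\sqrt{hd})$, and for $p\ge2$
\begin{equation}\label{eq:thetaerr}
\int_0^h\|\theta_t-\Theta_t\|_p^2\,\dd t\le C_p\,\eta^2h\log(e/h).
\end{equation}
Moreover $\nabla\mu=\varphi(hA)g+\OO(\eta)$.
\end{prop}

\begin{proof}
Differentiating \eqref{eq:R} gives
\begin{align*}
2\nabla_yR&=g(x)-g(y)+H(y)\big(y-x-hg(y)\big),\\
2\nabla_xR&=g(x)-g(y)+H(x)\big(y-x+hg(x)\big).
\end{align*}
The Clark--Ocone formula gives the representation with $\theta_t=\E_t[2\nabla_yR(X_0,Y)]$. By \eqref{eq:disp}, $\theta_t=\OO(\sqrt{hd})$ and
\[
\theta_t=g(X_0)-P_ug(X_t)+H_u(w_t)\xi_{0,t}+\E_t[H(Y)\xi_{t,h}]+\OO(\eta).
\]
By Lemma \ref{lem:swap}, the third term differs from $\nabla P_ug(X_t)\hat\xi_{0,t}$ by $\OO(\eta\sqrt{h/u})$. Trivially the difference is also $\OO(\sqrt{hd})=\OO(\eta/h)$.

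For the fourth term put $\tau=u/2$ and $f=P_\tau g$. Exchanging the increments of $B$ over the two halves of $[t,h]$ leaves $Y$ unchanged. Hence, using Lemma \ref{lem:swap} again,
\[
\E_t[H(Y)\xi_{t,h}]=2\,\E_t[H_\tau(w_{t+\tau})\xi_{t,t+\tau}]=2k(X_t)+\OO(\eta),
\quad\text{where }
k(X_t)=\E_t[\nabla f(X_{t+\tau})\hat\xi_{t,t+\tau}].
\]
We identify $k$ by duality. Let $\chi$ be a smooth compactly supported vector field, and let $q$ be conjugate to $p$. Reversing time at $t+\tau$ gives $\langle\chi,k\rangle=-2\tau\langle\M_\tau\chi,\nabla f\rangle$. Also $\langle\nabla P_\tau\chi,\nabla f\rangle=\langle\chi,AP_ug\rangle$. So Lemma \ref{lem:smooth}(b) yields
\[
|\langle\chi,k+uAP_ug\rangle|\le C_p\tau^{3/2}\|\chi\|_q\|\nabla f\|_p\le C_p\eta\|\chi\|_q .
\]
Thus $k=-uAP_ug+\OO(\eta)$. Altogether $\theta_t-\Theta_t=\OO\big(\eta\min(\sqrt{h/u},1/h)\big)$, and \eqref{eq:thetaerr} follows by integration.

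Finally, differentiate $\mu(x)=\E R(x,x-hg(x)+\sqrt2B_h)$ to get $2\nabla\mu=g-Qg+(I-hH)\theta_0$. Here $Qg=P_hg+\OO(\eta)$ and $h\theta_0=\OO(\eta)$, while $\theta_0=g-(1+2hA)P_hg+\OO(\eta)$. This gives the formula for $\nabla\mu$.
\end{proof}

\subsection{The quadratic variation}

Put $v^2=\frac12\int_0^h\|\Theta_t\|^2\dd t$.

\begin{lem}\label{lem:variance}
For $h\le c$ we have $c\,s^2\le v^2\le C\,s^2$ and
\[
\Big|\,v^2+\int\frac{\varphi(h\lambda)^2}{\lambda}\,\nu(\dd\lambda)-\sigma^2(h)\Big|\le C\sqrt h\,s^2 .
\]
In particular $\sigma^2(h)\asymp s^2(h)$ for $h\le c$.
\end{lem}

\begin{proof}
Reverse time at $t$, and apply (D2) to $g(X_0)=g(\hat X_t)$. This gives
\[
\Theta_t=\big[P_t-(1+2uA)P_u\big]g(\hat X_0)+\sqrt2\int_0^t\big(\nabla P_{t-r}g(\hat X_r)-\nabla P_ug(\hat X_0)\big)\dd\hat B_r .
\]
Use the It\^o isometry, and split the integrand into its conditional mean given $\hat X_0$ and the remainder. Since $\|F\|^2-\|P_rF\|^2=2\int_0^r\|\nabla P_qF\|^2\dd q$, we obtain
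\begin{multline*}
\|\Theta_t\|^2=\big\|[P_t-(1+2uA)P_u]g\big\|^2+2\int_0^t\|P_r\nabla P_{t-r}g-\nabla P_ug\|^2\dd r\\
+4\int_0^t\!\int_0^r\|\nabla P_q\nabla P_{t-r}g\|^2\dd q\,\dd r .
\end{multline*}
By Lemma \ref{lem:smooth}(d) and the triangle inequality, commuting $P_r$ and $P_q$ past the gradient on their right changes the square root of this expression by at most $C\eta$. Hence $|v-\tilde v|\le C\sqrt h\,\eta$, where
\begin{equation}\label{eq:vtilde}
\tilde v^2=\frac12\int_0^h\Big\{\big\|[P_t-(1+2uA)P_u]g\big\|^2+2t\|\nabla(P_t-P_u)g\|^2+4\int_0^t\tau\|\nabla^2P_\tau g\|^2\dd\tau\Big\}\dd t .
\end{equation}
The first two terms contribute $\int\psi_0(h\lambda)\lambda^{-1}\nu(\dd\lambda)$, where
\[
\psi_0(z)=\frac12\int_0^z\Big\{\big(e^{b-z}-(1+2b)e^{-b}\big)^2+2(z-b)\big(e^{b-z}-e^{-b}\big)^2\Big\}\dd b .
\]
This function is positive and continuous. It is asymptotic to $z^3/2$ at $0$ and to $z/2$ at infinity. So $\psi_0\ge c\psi$, and $\tilde v^2\ge cs^2$.

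By (D4), $\|\nabla^2P_\tau g\|^2=\|AP_\tau g\|^2-\gamma_\tau$, where $\gamma_\tau=\pi\big(\tr(\nabla P_\tau g\,H\,(\nabla P_\tau g)^\top)\big)$. Set the $\gamma_\tau$ term aside. With $z=h\lambda$ and $b=u\lambda$, the spectral multiplier of the braces in \eqref{eq:vtilde} then simplifies to
\[
1-(2+4z)e^{-z}+(1+2z+2b+4b^2)e^{-2b}.
\]
Half of its integral over $b\in[0,z]$ is
\[
1+z-(z+2z^2)e^{-z}-(1+z)^2e^{-2z}=\psi(z)-\varphi(z)^2 .
\]
Consequently
\begin{equation}\label{eq:vtilde2}
\tilde v^2=\int\frac{(\psi-\varphi^2)(h\lambda)}\lambda\,\nu(\dd\lambda)-2\int_0^h\tau(h-\tau)\gamma_\tau\,\dd\tau .
\end{equation}
Since $|\gamma_\tau|\le Cd$, this shows that $\tilde v^2\le Cs^2$.

It remains to replace $\gamma_\tau$ by $\pi(\tr\bar H^3)$, where $\bar H=P_hH$. Lemma \ref{lem:smooth}(d), (D4) and Lemma \ref{lem:score} give
\begin{equation}\label{eq:gradH}
\|\nabla P_hH\|\le\|AP_hg\|+C\sqrt d\le Cs\,h^{-3/2}.
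\end{equation}
Using in turn \eqref{eq:sequiv}, Lemma \ref{lem:smooth}(d) and \eqref{eq:gradH}, we get
\begin{align*}
|\gamma_\tau-\gamma_h|&\le C\sqrt d\,\|\nabla(P_\tau-P_h)g\|\le Cs\sqrt{d/(h\tau)},\\
|\gamma_h-\langle H,\bar H^2\rangle|&\le Chd,\\
|\langle H,\bar H^2\rangle-\pi(\tr\bar H^3)|&=|\langle H,(1-P_h)\bar H^2\rangle|\le C\sqrt{hd}\,\|\nabla\bar H\|\le Cs\sqrt d/h .
\end{align*}
Since $2\int_0^h\tau(h-\tau)\dd\tau=h^3/3$, the replacement changes \eqref{eq:vtilde2} by at most $C(sh^2\sqrt d+h^4d)\le C\sqrt h\,s^2$. This proves the displayed estimate, and with it $\sigma^2\ge cs^2$. The bound $\sigma^2\le s^2+\eta^2\le Cs^2$ is immediate.
\end{proof}

\begin{lem}\label{lem:conc}
\begin{enumerate}
\item[(a)] If $h\to0$, then $\E\big|\frac12\int_0^h|\theta_t|^2\dd t-v^2\big|=o(1+s^2)$.
\item[(b)] For $h\le c$, both $R-\mu(X_0)$ and $\sqrt h\,\nabla\mu$ are $\OO\big((s+\sqrt{\kappa h})\log d\big)$.
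\end{enumerate}
\end{lem}

\begin{proof}
Reverse time at $t$. By Lemma \ref{lem:smooth}(c),
\[
\Theta_t=\Theta_t^\circ-2uAP_ug(\hat X_0)+\OO(\eta),\qquad
\Theta^\circ_t=g(\hat X_t)-P_ug(\hat X_0)-\sqrt2\,V_u(\hat X_0)\hat B_t .
\]
Let $f$ be a Lipschitz vector field, and view $F=|\Theta_t^\circ+f(\hat X_0)|$ as a function of the independent pair $(\hat X_0,\hat B)$. It is $C\sqrt h$-Lipschitz along Cameron--Martin directions of $\hat B$. By Lemma \ref{lem:smooth}(a), $\E[F\mid\hat X_0=x]$ has Lipschitz constant at most $C\sqrt{h/u}+\Lip(f)$ in $x$. So (D6) gives
\begin{equation}\label{eq:conc}
F-\E F=\OO\big(\sqrt\kappa\,(\sqrt{h/u}+\Lip(f))\big).
\end{equation}

(a) Choose $f$ by Lemma \ref{lem:score}(d) to approximate $-2uAP_ug$. Then
\[
\Var|\Theta_t|\le C\big(\epsilon^2s^2/h+\eta^2+\kappa\epsilon^{-2}+\kappa h/u\big).
\]
Use this bound and \eqref{eq:thetaerr} for $u\ge h/d$, and use $\|\theta_t\|^2\le Chd$ for $u<h/d$. We find
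\[
\int_0^h\Var|\theta_t|\,\dd t\le C\big(\epsilon^2s^2+s^2h\log(e/h)+\kappa h(\epsilon^{-2}+\log d)\big).
\]
Now $h\le d^{-1/3}(1+\eta^2)$, so (A2) gives $\kappa h\log d=o(1+s^2)$. As $\epsilon$ is arbitrary, the integral is $o(1+s^2)$. For any real random variable $F$,
\begin{equation}\label{eq:square}
\E|F^2-\E F^2|\le4\|F\|\sqrt{\Var F}.
\end{equation}
Combining this with the Cauchy--Schwarz inequality, \eqref{eq:thetaerr} and $v\le Cs$ proves (a).

(b) The bound on $\nabla\mu$ follows from Proposition \ref{prop:integral} and Lemma \ref{lem:score}(c). Taking $f=0$ in \eqref{eq:conc}, and using Lemma \ref{lem:score}(b,c), gives
\[
\|\Theta_t\|_p\le\|\Theta_t\|+C_p\big((s/\sqrt h+\sqrt\kappa)\log d+\sqrt{\kappa h/u}\big).
\]
By BDG, $\|R-\mu(X_0)\|_p^2\le C_p\int_0^h\|\theta_t\|_p^2\dd t$. Split this integral at $u=h/d$ as before.
\end{proof}

\subsection{The centring, and the proof of Theorem \ref{thm:clt}}

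\begin{lem}\label{lem:tight}
$\E|R|\le2+Cs^2$. Hence, if $s$ is bounded, $R$ is tight and $e^R$ is uniformly integrable.
\end{lem}

\begin{proof}
Put $b(t)=\E[\Delta U(Y_t)-g(X_0)\cdot g(Y_t)]$. It\^o's formula gives $\E[U(Y)-U(X_0)]=\int_0^hb(t)\dd t$. Also $\E[\sqrt2B_h\cdot g(Y)]=2h\,\E\Delta U(Y)$. Substituting into \eqref{eq:R},
\[
\E R=h\,b(h)-\int_0^hb(t)\dd t-\frac h4\|g(Y)-g(X_0)\|^2 .
\]
Integration by parts in $X_0$, with $B_t$ fixed, gives $\E[g(X_0)\cdot g(Y_t)]=\E\tr\big(H(Y_t)(I-tH(X_0))\big)$. Hence, by Lemma \ref{lem:smooth}(c),
\[
b(t)=t\langle V_t,H\rangle=t\int\lambda e^{-t\lambda}\,\nu(\dd\lambda)+O(t^2d).
\]
By \eqref{eq:disp}, $\|g(Y)-g(X_0)\|^2=2\int(1-e^{-h\lambda})\nu(\dd\lambda)+O(h^2d)$. Since
\[
z^2e^{-z}-\varphi(z)-\tfrac12z(1-e^{-z})=-\tfrac12\psi(z),
\]
we conclude that $\E R=-s^2/2+O(\eta^2)\ge-Cs^2$. Finally \eqref{eq:sym} gives $\E R_+\le\E e^R=1$ and $\E[e^R;R>K]=\Prob(R<-K)$.
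\end{proof}

For rough targets the conditional mean $\mu(X_0)$ need not be asymptotically constant. We capture its fluctuations by following the diffusion for a short time into the past. The argument also shows that $R$ is asymptotically independent of slowly varying functions of the state, which is needed in Section \ref{sec:weak}.

\begin{prop}\label{prop:stable}
Suppose that $h\to0$ and $\sigma(h)\to\sigma_\infty<\infty$. Let $f=f_d$ be $C^1$ functions with $|f|\le1$ and $h\|\nabla f\|^2\to0$. Then, for every bounded continuous $G$,
\[
\E[f(X_0)G(R)]-\pi(f)\,\E\,G\big(\N(-\sigma_\infty^2/2,\sigma_\infty^2)\big)\;\longrightarrow\;0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:variance}, $s$ is bounded. So $h=O(d^{-1/3})$ and $\kappa h\to0$. Choose $K\to\infty$ so slowly that $K^3\kappa h\to0$ and $Kh\|\nabla f\|^2\to0$. Put $T=Kh$ and $m=P_T\mu$. By (D2) and Proposition \ref{prop:integral},
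\begin{equation}\label{eq:twosided}
R=m(X_{-T})+\sqrt2\int_{-T}^0\nabla P_{-t}\mu(X_t)\cdot\dd B_t+\frac1{\sqrt2}\int_0^h\theta_t\cdot\dd B_t .
\end{equation}

We first compute the quadratic variation. Since $\|\nabla\mu\|\le C\sqrt{hd}$, (D1) and Proposition \ref{prop:integral} give
\begin{equation}\label{eq:past}
\|\nabla P_r\mu-P_r\varphi(hA)g\|\le CK\eta\qquad(0\le r\le T).
\end{equation}
Since $\varphi(z)\le\min(1,z^2)$, we have
\begin{equation}\label{eq:lowfreq}
\int e^{-2T\lambda}\varphi(h\lambda)^2\big(\lambda^{-1}+T\big)\,\nu(\dd\lambda)\le Cs^2/K .
\end{equation}
It follows that
\[
2\int_0^T\|\nabla P_r\mu\|^2\dd r=\int\frac{\varphi(h\lambda)^2}\lambda\,\nu(\dd\lambda)+o(1),
\qquad T\|\nabla m\|^2\to0 .
\]
By Lemma \ref{lem:score}(d) with $\epsilon=1/K$, the field $P_r\varphi(hA)g$ lies within $L^2$ distance $Cs/(K\sqrt h)$ of a $CK$-Lipschitz field. So (A2) and \eqref{eq:past} give
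\[
\int_0^T\Var_\pi|\nabla P_r\mu|\,\dd r\le C\big(s^2/K+K^3\kappa h+K^3h\eta^2\big)\to0 .
\]
Together with \eqref{eq:square} and Lemmas \ref{lem:variance} and \ref{lem:conc}(a), this shows that the martingale in \eqref{eq:twosided} has total quadratic variation tending to $\sigma_\infty^2$ in probability.

By the Dambis--Dubins--Schwarz theorem, on an enlarged probability space,
\[
R=m(X_{-T})+\sigma_\infty N+o_\Prob(1),
\]
where $N$ is standard normal and independent of $X_{-T}$. By (D3), replacing $X_{-T}$ by $X_0$ changes both $f$ and $m$ by $o(1)$ in $L^2$. By Lemma \ref{lem:tight}, $m(X_0)$ is tight. So every subsequence has a further subsequence along which
\[
\big(f(X_0),m(X_0),R\big)\Rightarrow\big(f_\infty,m_\infty,m_\infty+\sigma_\infty N\big),
\]
with $N$ independent of $(f_\infty,m_\infty)$.

It remains to show that $m_\infty=-\sigma_\infty^2/2$. Let $\chi\in C_c^1(\Reals)$, and put $f_1=\chi\circ m$ and $f_2=P_Tf_1$. Then $\|f_1-f_2\|\to0$ by (D3), and $\Lip(f_2)\le C_\chi/\sqrt{Kh}$ by (D1). Lemma \ref{lem:slow} and \eqref{eq:sym} give
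\[
\E[e^Rf_2(X_0)]=\E f_2(Y)=\E f_2(X_0)+o(1).
\]
Since $e^R$ is uniformly integrable, we may replace $f_2$ by $f_1$ at both ends and pass to the limit. Thus $\E[e^{m_\infty+\sigma_\infty^2/2}\chi(m_\infty)]=\E\chi(m_\infty)$ for every $\chi$. This forces $m_\infty=-\sigma_\infty^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The bounds on $h_*$ and $\sigma^2$ were obtained in Lemmas \ref{lem:score} and \ref{lem:variance}. Passing to subsequences, we may assume that $\sigma(h)\to\sigma_\infty\in[0,\infty]$.

If $\sigma_\infty<\infty$, apply Proposition \ref{prop:stable} with $f=1$, and use $\E[1\wedge e^{\N(-\sigma^2/2,\sigma^2)}]=2\Phi(-\sigma/2)$.

If $\sigma_\infty=\infty$, then $v\asymp s\to\infty$. Lemma \ref{lem:conc}(a) and the Dambis--Dubins--Schwarz theorem give $R=\mu(X_0)+v(N+o_\Prob(1))$, with $N$ standard normal and independent of $X_0$. So $\Prob(|R|\le K)\to0$ for each $K$. Since $\Prob(R>K)\le e^{-K}$, we have $\bar a\le\Prob(|R|\le K)+2e^{-K}$. Hence $\bar a\to0$.
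\end{proof}

\section{Weak convergence}\label{sec:weak}

We first show that a bounded function with small MALA energy varies slowly. Write
\[
\mathcal E(f)=\langle f,(I-\Pi)f\rangle=\tfrac12\E\big[(1\wedge e^R)(f(Y)-f(X_0))^2\big],\qquad \mathcal D(f)=\|f(Y)-f(X_0)\|^2 .
\]

\begin{lem}\label{lem:energy}
For bounded measurable $f$ and $K\ge0$,
\[
\|f-Qf\|^2\le\mathcal D(f),\qquad h\|\nabla Qf\|^2\le2\mathcal D(f),\qquad
\mathcal D(f)\le2e^K\mathcal E(f)+4\|f\|_\infty^2\Prob(R<-K).
\]
\end{lem}

\begin{proof}
The first bound is Jensen's inequality. The third follows by splitting on the event $\{R\ge-K\}$. For the second, apply Bessel's inequality to
\[
\nabla Qf(x)=\frac{I-hH(x)}{\sqrt{2h}}\;\E\Big[\big(f(x-hg(x)+\sqrt{2h}W)-f(x)\big)W\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
Here $s$ is bounded above and below. By Lemma \ref{lem:score}(a), $hd\to\infty$.

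\emph{Counting acceptances.} Let $N_n$ be the number of acceptances in the first $n$ steps. Put $f_j=j^{-1}\sum_{k<j}\Pi^k(a-\bar a)$. Then $|f_j|\le1$, $\pi(f_j)=0$ and $\mathcal E(f_j)\le2/j$. Let $j=j_d\to\infty$. Since $R$ is tight, Lemma \ref{lem:energy} gives $\|f_j-Qf_j\|\to0$ and $h\|\nabla Qf_j\|^2\to0$. Applying Proposition \ref{prop:stable} to $Qf_j$ shows that $\langle f_j,a\rangle\to0$. This holds for every sequence $j_d\to\infty$. Therefore, whenever $n=n_d\to\infty$,
\[
\Var\Big(\sum_{k<n}a(Z_k)\Big)\le2\sum_{j\le n}j\,\langle f_j,a\rangle=o(n^2).
\]
Also $N_n-\sum_{k<n}a(Z_k)$ is a martingale with variance at most $n$. By Theorem \ref{thm:clt} and monotonicity in $t$,
\begin{equation}\label{eq:clock}
\sup_{t\le T}|hN_{\lfloor t/h\rfloor}-a_\infty t|\to0\quad\text{in probability.}
\end{equation}

\emph{Coupling the accepted moves.} Given that a proposal from $x$ is accepted, its noise $W$ has density at most $1/a(x)$ with respect to $\N(0,I_d)$. Talagrand's inequality \cite{Tal96} bounds the squared quadratic Wasserstein distance to $\N(0,I_d)$ by twice the relative entropy. So $W$ can be coupled, measurably in $x$, with $\tilde W\sim\N(0,I_d)$ in such a way that $\E|W-\tilde W|^2\le2\log(1/a(x))$.

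Generate the chain by first deciding whether to accept, and on acceptance drawing $(W,\tilde W)$ from this coupling. Let $(W_j,\tilde W_j)_{j\ge0}$ be the successive pairs. The $\tilde W_j$ are independent standard Gaussian vectors, independent of $Z_0$. Since $2a\log(1/a)\le1$, we have
\[
\E\sum_{j<N_n}|W_j-\tilde W_j|^2\le n .
\]
Build a Brownian motion with $B_{(j+1)h}-B_{jh}=\sqrt h\,\tilde W_j$, using independent bridges. Let $X$ be the Langevin diffusion which it drives from $X_0=Z_0$.

Let $\Delta_j$ be the position of the chain after $j$ acceptances, minus $X_{jh}$. Then $\Delta_0=0$ and
\[
|\Delta_{j+1}-\Delta_j|\le h|\Delta_j|+\sqrt{2h}\,|W_j-\tilde W_j|+\int_{jh}^{(j+1)h}|g(X_t)-g(X_{jh})|\dd t .
\]
Take $n=\lfloor T/h\rfloor$. The discrete Gr\"onwall inequality and \eqref{eq:disp} give
\[
\Big\|\sum_{j<N_n}|\Delta_{j+1}-\Delta_j|\Big\|\le C_T\,n\,(\sqrt h+\eta)\le C_T\big(h^{-1/2}+\sqrt{hd}\big)=o(\sqrt d).
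\]
By Minkowski's inequality, $\E\sum_i\max_{j\le N_n}|\Delta_j^i|^2=o(d)$.

\emph{Removing the random clock.} Let $\omega(\delta)^2=\sum_i\sup|X_t^i-X_{t'}^i|^2$, each supremum being over $t,t'\in[0,T]$ with $|t-t'|\le\delta$. Then
\[
\omega(\delta)^2\le2\delta\int_0^T|g(X_t)|^2\dd t+4\sum_i\sup|B^i_t-B^i_{t'}|^2 .
\]
So $\|\omega(\delta)\|_4/\sqrt d$ is bounded for $\delta\le T$, and tends to $0$ with $\delta$, uniformly in $d$. By \eqref{eq:clock} we may therefore replace the time $hN_{\lfloor t/h\rfloor}$ by $a_\infty t$.
\end{proof}

\section{Optimal acceptance rates}\label{sec:optimal}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Part (iv) is proved in Appendix \ref{app}.

(i) Let $\rho_d$ be the image of the probability measure $\psi(h_*\lambda)\lambda^{-1}\nu(\dd\lambda)$ under $\lambda\mapsto h_*\lambda$. Then $s^2(\ell h_*)=\int\psi(\ell z)\psi(z)^{-1}\rho_d(\dd z)$, and the integrand is continuous on $[0,\infty]$. Pass to a subsequence along which $\rho_d\to\rho'$ weakly on $[0,\infty]$ and $\frac13h_*^3\,\pi(\tr(P_{h_*}H)^3)\to b$. By (D3) and \eqref{eq:gradH}, $\|P_{\ell h_*}H-P_{h_*}H\|\le C_\ell/h_*$. Hence
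\[
h_*^3\,\big|\pi(\tr(P_{\ell h_*}H)^3)-\pi(\tr(P_{h_*}H)^3)\big|\le C_\ell\,h_*^2\sqrt d\to0 .
\]
This proves \eqref{eq:Sigma} with $\rho=\rho'-b\delta_0$. By Theorem \ref{thm:clt}, $\Sigma>0$. By dominated convergence, $\Sigma(\ell)/\ell^3\to\rho(\{0\})$ as $\ell\to\infty$. So $\rho$ is a non-zero positive measure.

(ii) We have
\[
e^z\big(3\psi(z)-z\psi'(z)\big)=(6+2z)e^z-(6+8z+5z^2+2z^3)\ge0,
\]
because the cubic consists of the first four terms of the power series of $(6+2z)e^z$. The ratio $z\psi'(z)/\psi(z)$ is positive and continuous, with limits $3$ and $1$ at $0$ and $\infty$. Hence $0<\beta_*\le1$, and differentiating \eqref{eq:Sigma} gives
\begin{equation}\label{eq:elastic}
\beta_*\le\beta(\ell):=\frac{\ell\,\Sigma'(\ell)}{\Sigma(\ell)}\le3 .
\end{equation}
In particular $S$ vanishes at $0$ and at infinity. Put $w=\sqrt{\Sigma(\ell)}/2$. The equation $S'(\ell)=0$ reads $\beta(\ell)\,w\,\Phi'(w)=2\Phi(-w)$. The function $w\Phi'(w)/\Phi(-w)$ increases from $0$ to $\infty$. So the acceptance rate at any maximiser is $\alpha(\beta(\ell))$, which lies in $[\alpha(\beta_*),\alpha(3)]$.

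(iii) Let $w_0=\Phi^{-1}(5/6)$, the value of $w$ at $\ell_0$. By \eqref{eq:elastic}, $\ell/\ell_0\le(w/w_0)^{2/\beta_*}$ when $\ell\ge\ell_0$, and $\ell/\ell_0\le(w/w_0)^{2/3}$ when $\ell\le\ell_0$. Therefore
\[
\frac{S(\ell_0)}{\max S}\;\ge\;\min_{\beta\in\{\beta_*,3\}}\ \frac{w_0^{2/\beta}\Phi(-w_0)}{\max_{w>0}w^{2/\beta}\Phi(-w)} .
\]
To three decimal places the two ratios are $0.847$ and $0.834$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
By (D4), $m_2:=\int\lambda^2\nu(\dd\lambda)=D_3+\pi(\tr H^3)$. Since $z\psi'\le3\psi$, we have $\psi(z)\le\frac56z^3$, and so $s^2\le\frac56h^3m_2$. This gives the lower bound on $h_*$. With Lemma \ref{lem:score}(a) it also gives $m_2\ge cd$, whence $m_2\asymp D_3+d$.

Now let $h=O(m_2^{-1/3})$. We claim that $s^2=\frac56h^3m_2+o(1)$. For \emph{i.i.d.}\ targets $\nu/d$ is a fixed measure, and the claim follows by dominated convergence. In the other case $\nabla Ag=AH+H^2$, so (D4) gives
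\[
\int\lambda^3\nu(\dd\lambda)=\|\nabla Ag\|^2\le C(D_4+D_3+d)=o(m_2^{4/3}).
\]
The claim then follows from $|\psi(z)-\frac56z^3|\le Cz^4$. In particular $h_*\asymp m_2^{-1/3}$. Finally, by (D3),
\[
h^3\big|\pi(\tr(P_hH)^3)-\pi(\tr H^3)\big|\le Ch^3\sqrt d\,\sqrt{hD_3}\to0 .
\]
So $\sigma^2=h^3\big(\frac56m_2-\frac13\pi(\tr H^3)\big)+o(1)$, which is the stated formula. Every limit $\Sigma$ is therefore proportional to $\ell^3$.
\end{proof}

\section{Mixing from a warm start}\label{sec:mixing}

Throughout this section $h=h_*d^{-\varepsilon}$, and constants may depend on $\varepsilon$. Call a quantity \emph{negligible} if it is $O(d^{-p})$ for every $p$.

\begin{lem}\label{lem:negligible}
$\Prob(|R|>1)$ is negligible.
\end{lem}

\begin{proof}
Since $\psi(\ell z)\le C\ell\psi(z)$ for $\ell\le1$, we have $s^2+\kappa h\le Cd^{-\varepsilon}$ for large $d$. By Lemma \ref{lem:conc}(b), both $R-\mu(X_0)$ and $\sqrt h\,\nabla\mu$ are $\OO(d^{-\varepsilon/3})$. So it suffices to show that $\pi(|\mu|>1/4)$ is negligible.

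Let $\bar\mu$ be $\mu$ truncated to $[-3,3]$, and put $f=P_T\bar\mu$ with $T=hd^{\varepsilon/3}$. By (D3), $f-\bar\mu=\OO(d^{-\varepsilon/6})$. By (D1) and Lemma \ref{lem:slow}, $f(Y)-f(X_0)=\OO(d^{-\varepsilon/6})$. Let $G$ be the set of pairs $(x,y)$ for which each of
\[
|R(x,y)-\mu(x)|,\qquad|f(x)-\bar\mu(x)|,\qquad|f(y)-f(x)|
\]
is at most $1/10$. By Markov's inequality, $\Prob((X_0,Y)\notin G)$ is negligible. By \eqref{eq:sym}, so is
\[
\Prob\big((Y,X_0)\notin G,\ |R|\le3\big)\le e^3\,\Prob\big((X_0,Y)\notin G\big).
\]

Suppose that $|\mu(x)|\le2$ and $(x,y)\in G$, so that $|R(x,y)|\le3$. If also $(y,x)\in G$, then antisymmetry of $R$ gives $|\mu(x)+\mu(y)|\le2/10$. Thus $\bar\mu=\mu$ at both points, and so $|\mu(x)-\mu(y)|\le3/10$. It follows that $|\mu(x)|\le1/4$. We conclude that $\pi(1/4<|\mu|\le2)$ is negligible.

Finally put $\chi=(|\mu|-1)_+\wedge1$. By (A2),
\[
\Var_\pi\chi\le\kappa\,\|\nabla\mu\|_4^2\;\pi(1\le|\mu|\le2)^{1/2},
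\]
which is negligible. Theorem \ref{thm:clt} gives $R\to0$ in probability, so $\pi(\chi=0)\ge1/2$ for large $d$. Hence $\pi(|\mu|>2)\le\pi(\chi^2)\le2\Var_\pi\chi$ is negligible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
For bounded $f$, (A2) and Lemma \ref{lem:energy} give
\[
\Var_\pi f\le2\|f-Qf\|^2+2\kappa\|\nabla Qf\|^2\le\frac{6\kappa}h\,\mathcal D(f).
\]
Taking $K=1$ in Lemma \ref{lem:energy} yields a weak Poincar\'e inequality, in the sense of \cite{RW01}:
\[
\tfrac12\mathcal E(f)\ge\frac h{70\kappa}\Var_\pi f-\|f\|_\infty^2\,\Prob(R<-1).
\]
The densities $f_n=\dd\pi_n/\dd\pi$ satisfy $0\le f_n\le M$ and $\Var_\pi f_0\le M$. The lazy kernel is self-adjoint with spectrum in $[0,1]$, so $\Var_\pi f_{n+1}\le\Var_\pi f_n-\frac12\mathcal E(f_n)$. Iterating gives the theorem with $\delta_d=70\kappa h^{-1}\Prob(R<-1)$, which is negligible by Lemma \ref{lem:negligible}.
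\end{proof}

\section{Discussion}\label{sec:discussion}

Under (A1)--(A3), dependence between coordinates enters the scaling of MALA only through the two terms of \eqref{eq:sigma}. The efficiency curve has its classical shape exactly when the measure $\rho$ is concentrated at $0$. For MALA on targets with bounded Hessian, this answers the question of \cite{VK21} about the source of anomalous scaling. Corollary \ref{cor:classical} supports the rule $0.574$ for smooth models. Theorem \ref{thm:optimal}(iii) suggests $1/3$ when the small-scale behaviour of the score is unknown. Numerical evaluation indicates that the lower endpoint $\alpha(\beta_*)$ is attained by a point mass $\rho$, but we have not proved this.

Several limitations should be noted. As in the classical theory, we let $d\to\infty$ before optimising over $\ell$. For $h_*\ll h\ll1$ we show that the acceptance rate vanishes, but we give no rate. Theorem \ref{thm:diffusion} controls all but $o(d)$ coordinates. In the absence of symmetry it therefore does not replace results such as \cite{PST12}, which concern distinguished coordinates. We do not know whether the factor $d^\varepsilon$ in Theorem \ref{thm:mixing} can be made logarithmic. Some condition on the starting law is necessary, since MALA scales differently far from equilibrium \cite{CRR05,LST21}; for a remedy using randomised step sizes see \cite{Qin26}. Finally, it would be interesting to know whether Hamiltonian Monte Carlo admits a formula like \eqref{eq:sigma}.

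\appendix
\section{Targets with a prescribed efficiency curve}\label{app}

We prove Theorem \ref{thm:optimal}(iv). The construction uses oscillating perturbations of a Gaussian, like the examples of \cite{CLA21}.

First let $\rho=\sum_j\rho_j\delta_{z_j}$ be a probability measure with finitely many distinct atoms in $(0,\infty)$. Put
\[
h=d^{-2/5},\qquad k_j^2=\frac{z_j}h,\qquad b_j^2=\frac{2\rho_jz_j^2}{\psi(z_j)\,h^2d},\qquad
V(x)=\frac{x^2}4+\sum_j\frac{b_j}{k_j^2}\cos(k_jx)+\text{const},
\]
and take $U(x)=\sum_iV(x_i)$. Since $b_j\to0$, $V''\to1/2$ uniformly. So (A1)--(A3) hold for large $d$, and the condition number tends to $1$.

Fix $\ell$, and let $F(z)=\sqrt{\psi(\ell z)/z}$. This function is Lipschitz on $[0,\infty)$, with $F(0)=0$. In the rest of this calculation $A$ and $\|\cdot\|$ refer to the one-dimensional marginal. We have
\[
s^2(\ell h)=hd\,\|F(hA)V'\|^2,\qquad V'(x)=\frac x2-\sum_j\frac{b_j}{k_j}\sin(k_jx).
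\]
The spectral theorem gives $\|(F(hA)-F(z))f\|\le C_\ell\|(hA-z)f\|$. Since $Ax=V'$ and $(A-k^2)\sin(kx)=kV'\cos(kx)$, it follows that
\[
\|F(hA)x\|=O(h),\qquad\big\|\big(F(hA)-F(z_j)\big)\sin(k_jx)\big\|=O(\sqrt h).
\]
By the Riemann--Lebesgue lemma, the functions $\sqrt2\sin(k_jx)$ are asymptotically orthonormal. Also $h^3d\to0$ and $hd\,b_j^2/k_j^2=2\rho_jz_j/\psi(z_j)$. Hence
\[
s^2(\ell h)\;\longrightarrow\;\sum_j\rho_j\frac{\psi(\ell z_j)}{\psi(z_j)} .
\]
The limit is continuous and strictly increasing in $\ell$, and equals $1$ at $\ell=1$. By monotonicity the convergence is locally uniform, and $h_*/h\to1$. The second term of \eqref{eq:sigma} vanishes in the limit because $h^3d\to0$. This proves \eqref{eq:Sigma} for such $\rho$.

These measures are weakly dense among probability measures on $[0,\infty]$. A diagonal argument over rational $\ell$, together with monotonicity, gives the general case.

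Finally, $\rho=\delta_\infty$ and $\rho=\delta_0$ give $\Sigma(\ell)=\ell$ and $\Sigma(\ell)=\ell^3$. For $1<\beta<3$, the choice $\rho(\dd z)\propto\psi(z)z^{-\beta-1}\dd z$ gives $\Sigma(\ell)=\ell^\beta$. So every $\alpha(\beta)$ with $1\le\beta\le3$ is an optimal acceptance rate.\qed

\begin{thebibliography}{99}\small

\bibitem{BGL14} Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

\bibitem{BRS09} Beskos, A., Roberts, G. O. and Stuart, A. M. (2009). Optimal scalings for local Metropolis--Hastings chains on nonproduct targets in high dimensions. \emph{Ann. Appl. Probab.} 19, 863--898.

\bibitem{BPS04} Breyer, L. A., Piccioni, M. and Scarlatti, S. (2004). Optimal scaling of MaLa for nonlinear regression. \emph{Ann. Appl. Probab.} 14, 1479--1505.

\bibitem{CGJ} Chen, Y., Gatmiry, K. and Jiang, M. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724.

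\bibitem{CLA21} Chewi, S., Lu, C., Ahn, K., Cheng, X., Le Gouic, T. and Rigollet, P. (2021). Optimal dimension dependence of the Metropolis-Adjusted Langevin Algorithm. \emph{Conference on Learning Theory}; arXiv:2012.12810.

\bibitem{CRR05} Christensen, O. F., Roberts, G. O. and Rosenthal, J. S. (2005). Scaling limits for the transient phase of local Metropolis--Hastings algorithms. \emph{J. R. Stat. Soc. B} 67, 253--268.

\bibitem{DSZ26} Dobson, P., Sanz-Serna, J. M. and Zygalakis, K. C. (2026). Optimal scaling of MCMC algorithms: the Hamiltonian approach. arXiv:2607.00586.

\bibitem{LST21} Lee, Y. T., Shen, R. and Tian, K. (2021). Lower bounds on Metropolized sampling methods for well-conditioned distributions. arXiv:2106.05480.

\bibitem{LZ88} Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271.

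\bibitem{Nua06} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

\bibitem{PST12} Pillai, N. S., Stuart, A. M. and Thi\'ery, A. H. (2012). Optimal scaling and diffusion limits for the Langevin algorithm in high dimensions. \emph{Ann. Appl. Probab.} 22, 2320--2356.

\bibitem{Qin26} Qin, Q. (2026). A spectral gap for Metropolis-adjusted Langevin algorithm with a uniformly randomized step size. arXiv:2609.05847.

\bibitem{RGG97} Roberts, G. O., Gelman, A. and Gilks, W. R. (1997). Weak convergence and optimal scaling of random walk Metropolis algorithms. \emph{Ann. Appl. Probab.} 7, 110--120.

\bibitem{RR98} Roberts, G. O. and Rosenthal, J. S. (1998). Optimal scaling of discrete approximations to Langevin diffusions. \emph{J. R. Stat. Soc. B} 60, 255--268.

\bibitem{RT96} Roberts, G. O. and Tweedie, R. L. (1996). Exponential convergence of Langevin distributions and their discrete approximations. \emph{Bernoulli} 2, 341--363.

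\bibitem{RW01} R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185, 564--603.

\bibitem{Ste70} Stein, E. M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.

\bibitem{Tal96} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 587--600.

\bibitem{VK21} Vogrinc, J. and Kendall, W. S. (2021). Counterexamples for optimal scaling of Metropolis--Hastings chains with rough target densities. \emph{Ann. Appl. Probab.} 31, 972--1019.

\bibitem{WSC22} Wu, K., Schmidler, S. and Chen, Y. (2022). Minimax mixing time of the Metropolis-adjusted Langevin algorithm for log-concave sampling. \emph{J. Mach. Learn. Res.} 23.

\bibitem{YRR20} Yang, J., Roberts, G. O. and Rosenthal, J. S. (2020). Optimal scaling of random-walk Metropolis algorithms on general target distributions. \emph{Stochastic Process. Appl.} 130, 6094--6132.

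\bibitem{ZBK17} Zanella, G., B\'edard, M. and Kendall, W. S. (2017). A Dirichlet form approach to MCMC optimal scaling. \emph{Stochastic Process. Appl.} 127, 4053--4082.

\end{thebibliography}

\end{document}
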